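\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}

\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\K{{\mathbb K}}

\title{Orderings of weights in Kreknin's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a Lie ring graded modulo an odd prime $p$, with $L_0=0$. We show
that the subring generated by the components of degree greater than $p/2$
contains a term of the derived series of index $O(p^3)$, where Kreknin's
induction gives an exponential index. We also prove that the version of his
theorem for integer gradings does require an exponential bound, and we answer
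a question of Moens by constructing arithmetically-free sets which have no
good ordering.
\end{abstract}

\maketitle

\section{Introduction}

A fixed-point-free automorphism of order $n$ of a complex Lie algebra $L$
amounts to a grading of $L$ by $\Z/n\Z$ with $L_0=0$. Higman \cite{Hi} proved
that, for $n$ prime, Lie rings with such a grading are nilpotent of bounded
class. Kreknin \cite{Kr} proved that they are solvable for every $n$. His
argument goes through the degrees $1,2,\ldots,n-1$ in this order, and shows
that
\begin{equation}\label{eq:kreknin}
L^{(2^r-1)}\subseteq\langle L_{r+1},\ldots,L_{n-1}\rangle
\end{equation}
(see \cite[Chap.~4]{Kh}). The largest possible derived length $k(n)$ is
therefore at most $2^{n-1}-1$.

Two questions have come out of this proof. The first one is whether the
exponential is needed: it is conjectured that $k(n)\le n-1$ (cf.\ \cite{Mo0}).
The second one concerns the ordering. Shalev \cite{Sh} isolated the property
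of the chain $1<2<\cdots<n-1$ on which the induction rests, and Moens
\cite{Mo1,Mo2} extended Higman's theorem to gradings with arithmetically-free
support. His bound is much better when the support has a good ordering in the
sense of Shalev, and he asked whether this is always the case
\cite[Sec.~2]{Mo1}.

We shall answer the second question in the negative
(Theorem~\ref{th:order}). We do not settle the conjecture on $k(n)$, but we
obtain two results on the cost of Kreknin's induction. When $n=p$ is prime,
its first half can be carried out at a polynomial cost: for $r<p/2$, the index
$2^r-1$ in (\ref{eq:kreknin}) can be replaced by $2(p-1)r^2$
(Theorem~\ref{th:half}). On the other hand, the induction proves a more
general statement, about gradings by $\Z$, and for this statement the best
bound is $2^{\Theta(n)}$ (Theorem~\ref{th:local}).

Thus, a proof of the conjecture will have to use the periodicity of the
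grading. We do so through a lemma of Kreknin and Kostrikin \cite{KK}. We do
not know whether the same method can be pushed beyond $r=p/2$.

\section{Preliminaries}

We collect here our conventions and three lemmas on commutators. Their proofs
are short, and we give them in full.

\subsection{Notation}

Unless a field is specified, we work with Lie rings. Commutators are
left-normed, so that $[x,y,z]=[[x,y],z]$. The derived series is denoted by
$L=L^{(0)}\supseteq L^{(1)}\supseteq\cdots$, the lower central series by
$L=\gamma_1(L)\supseteq\gamma_2(L)\supseteq\cdots$, and the subring generated
by a set $S$ by $\langle S\rangle$. By the Jacobi identity, if $w$ is a Lie
monomial in $z_1,\ldots,z_t$, then
\begin{equation}\label{eq:expand}
[x,w]\in\sum_{\sigma\in{\mathfrak S}_t}\Z\,
[x,z_{\sigma(1)},\ldots,z_{\sigma(t)}]\,.
\end{equation}
We shall also use it in the form
\begin{equation}\label{eq:swap}
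[x,\ldots,y,z,\ldots]=[x,\ldots,z,y,\ldots]+[x,\ldots,[y,z],\ldots]\,.
\end{equation}

A grading by $\Z$ or by $\Z/n\Z$ is called {\it regular} if its component of
degree $0$ is zero. If $M$ is graded by $\Z$, we write $M_+$ and $M_-$ for the
sums of its components of positive and of negative degree. If $L$ is graded by
$\Z/n\Z$ and $m\in\Z$, then $L_m$ is the component indexed by the class of
$m$. The {\it loop ring}
$$
\widehat L=\bigoplus_{m\in\Z}L_m\,t^m\subseteq L\otimes\Z[t,t^{-1}]
$$
is graded by $\Z$, and its grading is regular when that of $L$ is.

\subsection{Gradings by the integers}

The following observation is the basic step of \cite{Kr}.

\begin{lemma}\label{lem:local}
Let $M$ have a regular $\Z$-grading, and assume that it is generated by
homogeneous elements of degrees $\ge -s$. Then
$M_-=\langle M_{-1},\ldots,M_{-s}\rangle$. The same holds with the signs
reversed.
\end{lemma}

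\begin{proof}
Let $N=\langle M_{-1},\ldots,M_{-s}\rangle$. By (\ref{eq:expand}), $[M_+,N]$
lies in the span of the homogeneous commutators $[x,y_1,\ldots,y_t]$ with
$\deg x>0$ and $-s\le\deg y_i<0$. Such a commutator belongs to $M_+$, or else
it has a first initial segment of degree $\le0$. This segment is zero or has
its degree in $[-s,-1]$, and in both cases the commutator belongs to $N$.
Hence $N+M_+$ is a subring. It contains the generators, so it is equal to $M$.
\end{proof}

We shall need an explicit bound on the class when the support is finite. It is
analogous to the bound of Dlab and Ringel on the Loewy length of a
quasi-hereditary algebra \cite{DR}.

\begin{lemma}\label{lem:width}
Let $M$ have a regular $\Z$-grading, supported on $m\ge1$ consecutive
integers. Then $\gamma_{4^m}(M)=0$.
\end{lemma}

\begin{proof}
Let $[x,y_1,\ldots,y_t]\ne0$, with homogeneous entries. Consider all nonzero
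commutators $[x,w_1,\ldots,w_u]$ in which the $w_i$ are Lie monomials,
involving together each $y_j$ exactly once. Let $h_0,\ldots,h_u$ be the
degrees of the initial segments, translated by a fixed integer so as to lie in
$[0,m-1]$. Choose the commutator for which
$$
\Phi=\sum_{i=1}^u2^{h_{i-1}+h_i}
$$
is maximal. Comparison with the original one gives $\Phi\ge t$. As the grading
is regular, consecutive $h_i$ are distinct.

Suppose that $(h_{i-1},h_i,h_{i+1})=(a,d,b)$ with $d<a$ and $d<b$. Apply
(\ref{eq:swap}) to $w_i,w_{i+1}$. One of the two terms on the right is
nonzero. In the first one, $d$ is replaced by $a+b-d>d$, which increases
$\Phi$. If the second one is nonzero, then $[w_i,w_{i+1}]\ne0$, so that
$a\ne b$ and
$$
2^{a+d}+2^{d+b}\le\tfrac34\,2^{a+b}\,.
$$
Again $\Phi$ increases, a contradiction. So the sequence $(h_i)$ first
increases, and then decreases. Therefore
$t\le\Phi\le2\sum_{j=1}^{m-1}2^{2j-1}<4^m/3$, and $t+1<4^m$.
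\end{proof}

\subsection{Gradings modulo a prime}

The next lemma goes back to \cite{Hi,KK}.

\begin{lemma}\label{lem:short}
Let $L$ have a regular grading modulo a prime $p$. Every commutator
$[x,y_1,\ldots,y_t]$ of homogeneous elements is an integral linear combination
of commutators $[x,w_1,\ldots,w_u]$ with $u\le p-2$, where the $w_i$ are Lie
monomials involving together each $y_j$ exactly once.
\end{lemma}

\begin{proof}
We can assume that $t\ge p-1$ and that all the degrees are nonzero. If $S$ is
a nonempty proper subset of $\Z/p\Z$ and $a\ne0$, then $S\cup(S+a)$ is larger
than $S$. So every residue is the sum of the degrees of some subfamily of the
$y_j$. Choose a subfamily with sum $-\deg x$, and bring it next to $x$ by
means of (\ref{eq:swap}). The resulting commutator vanishes. All the other
terms have $t-1$ entries after $x$, and we conclude by induction on $t$.
\end{proof}

\section{Half-plane subrings}

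\subsection{Definition and first properties}

Throughout this section, $p$ is an odd prime, $L$ is a Lie ring with a regular
grading modulo $p$, and $1\le r<p/2$. We set
$$
K=\langle L_{r+1},\ldots,L_{p-1}\rangle\,.
$$
As in the theory of transitive Lie algebras \cite{We}, we attach to this
subring a filtration of $L$, and pass to the associated graded ring.

\begin{definition}
Let $R$ be the subring of $\widehat L$ generated by the $L_mt^m$ with $m>r-p$.
We write $R=\bigoplus_mF_mt^m$, and we set $G=R/t^pR$.
\end{definition}

This makes sense: the set of generators is stable under multiplication by
$t^p$, so that $t^pR$ is a graded ideal of $R$. We have
$F_{m-p}\subseteq F_m\subseteq L_m$, and $G_m=F_m/F_{m-p}$.

\begin{proposition}\label{prop:G}
The following properties hold.
\begin{enumerate}
\item $G_m=0$ if $m>r$, or if $p$ divides $m$.
\item For $1\le m\le r$, we have $G_m=L_m/F_{m-p}$ and $F_{m-p}\subseteq K$.
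\end{enumerate}
\end{proposition}

\begin{proof}
By construction, $F_m=L_m$ for $m>r-p$. Together with $L_0=0$, this gives (1)
and the first part of (2). By Lemma~\ref{lem:local}, $R_-$ is generated by the
$L_mt^m$ with $r-p<m<0$. These $L_m$ are the generators of $K$, so that
$F_m\subseteq K$ for all $m<0$.
\end{proof}

\subsection{A polynomial bound}

\begin{theorem}\label{th:half}
For $1\le r<p/2$,
$$
L^{(2(p-1)r^2)}\subseteq\langle L_{r+1},\ldots,L_{p-1}\rangle\,.
$$
\end{theorem}

The proof rests on two lemmas. The first one says that long commutators of
positive degree vanish in $G$. The second one says that the derived series of
$L$ produces such commutators. For $1\le m\le r$, let $E^d_m$ be the image of
$L^{(d)}\cap L_m$ in $G_m$.

\begin{lemma}\label{lem:vanish}
If $N=4^{(p-1)r}$, then $G_+\cap\gamma_N(G)=0$.
\end{lemma}

\begin{lemma}\label{lem:grow}
If $d\ge kr$, then $E^d_m\subseteq\gamma_{2^k}(G)$ for $1\le m\le r$.
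\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:half}]
Take $k=2(p-1)r$ and $d=kr$. The two lemmas give $E^d_m=0$ for $1\le m\le r$.
By Proposition~\ref{prop:G}, this implies $L^{(d)}\cap L_m\subseteq K$. The
other components of the graded ideal $L^{(d)}$ lie in $K$ by definition.
\end{proof}

We now turn to the lemmas.

\begin{proof}[Proof of Lemma~\ref{lem:vanish}]
Let $I$ be the span of the homogeneous commutators of $G$ of the form
\begin{equation}\label{eq:I}
[x,z_1,\ldots,z_t]\,,\qquad t\ge0,\quad\deg x\le-(p-2)r,\quad\deg z_i>0\,.
\end{equation}
Clearly $[I,G_+]\subseteq I$. We check by induction on $t$ that
$[x,z_1,\ldots,z_t,y]\in I$ for every homogeneous $y$. This is immediate for
$t=0$. For $t>0$, this commutator is equal to
$$
[x,z_1,\ldots,z_{t-1},y,z_t]+[x,z_1,\ldots,z_{t-1},[z_t,y]]\,,
$$
and both terms are in $I$ by the induction hypothesis. So $I$ is a graded
ideal.

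By Proposition~\ref{prop:G}(1), the grading of $G$ remains regular after
reduction modulo $p$. Lemma~\ref{lem:short} shows that $I$ is spanned by the
commutators (\ref{eq:I}) with $t\le p-2$. In a nonzero one, each $z_i$ has
degree at most $r$, so that the total degree is at most $0$. Hence
$I\cap G_+=0$.

Finally, the degrees occurring in $G/I$ satisfy $-(p-2)r<m\le r$. There are
$(p-1)r$ such integers, and Lemma~\ref{lem:width} gives
$\gamma_N(G)\subseteq I$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:grow}]
Let $1\le m\le r$. The group $L^{(d+1)}\cap L_m$ is spanned by brackets
$[u,v]$, with $u\in L^{(d)}\cap L_a$ and $v\in L^{(d)}\cap L_b$, where $a,b$
are nonzero integers such that $r-p<a,b\le r$ and $a+b\equiv m\pmod p$. Since
$a+b\le2r<p$, either $a+b=m$ or $a+b\le m-p$. In the second case,
$[u,v]\in F_{a+b}\subseteq F_{m-p}$, so that its image in $G_m$ is zero. In
the first case, this image is the bracket of the images of $u$ and $v$ in
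$G_a$ and $G_b$. Hence
\begin{equation}\label{eq:rec}
E^{d+1}_m\subseteq\sum_{0<a<m}[E^d_a,E^d_{m-a}]
+\sum_{m<a\le r}[E^d_a,G_{m-a}]\,.
\end{equation}

Assume that $E^d_m\subseteq\gamma_N(G)$ for all $m\in[1,r]$. The same is then
true for all larger values of $d$. We claim that
$$
E^{d+i}_m\subseteq\gamma_{2N}(G)\qquad\text{for}\quad r-i<m\le r\,,
$$
when $0\le i\le r$. There is nothing to prove for $i=0$. To pass from $i$ to
$i+1$, use (\ref{eq:rec}) with $d+i$ in place of $d$. The first sum lies in
$[\gamma_N(G),\gamma_N(G)]\subseteq\gamma_{2N}(G)$. In the second sum
$a>m\ge r-i$, so that it lies in $\gamma_{2N}(G)$ by the induction hypothesis.
This proves the claim. Thus, $N$ is doubled each time $d$ increases by $r$,
starting from $N=1$ for $d=0$.
\end{proof}

\begin{corollary}
Let $\varphi$ be a fixed-point-free automorphism of odd prime order $p$ of a
complex Lie algebra $L$, of any dimension. The eigenvectors of $\varphi$ whose
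eigenvalues lie in the upper half-plane generate a subalgebra containing
$L^{((p-1)^3/2)}$.
\end{corollary}

\begin{proof}
Let $L_m$ be the eigenspace for $e^{-2i\pi m/p}$, and take $r=(p-1)/2$.
\end{proof}

\begin{note}
The hypothesis $r<p/2$ has been used only for (\ref{eq:rec}). Without it, one
can have $a+b=m+p$. The image of $[u,v]$ in $G_m$ then need not be a bracket.
\end{note}

\section{Limits of the ordering method}

\subsection{The truncated derived series}

Fix $n\ge1$, and let $L$ be a Lie ring with a regular $\Z$-grading, whose
support may be infinite.

\begin{definition}
The {\it derived series of $L$ truncated at $n$} is given by
$$
L^{[0]}=\langle L_j:|j|\le n\rangle\,,\qquad
L^{[e+1]}=\langle\,[L^{[e]},L^{[e]}]\cap L_j:|j|\le n\rangle\,.
$$
We denote by $\delta(n)$ the least $e$ such that $L^{[e]}=0$ for all such $L$.
\end{definition}

This series is the one which is actually controlled by Kreknin's argument.

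\begin{proposition}\label{prop:upper}
We have $k(n+1)\le\delta(n)\le2^n-1$.
\end{proposition}

\begin{proof}
Let $L$ have a regular grading modulo $n+1$, and let $0<|j|\le n$. Two nonzero
residues whose sum is the class of $j$ have representatives in $[-n,n]$ whose
sum is exactly $j$. By induction on $e$, $\widehat L^{[e]}$ contains
$(L^{(e)}\cap L_j)\,t^j$ for all such $j$. This gives the first inequality.

For the second one, we follow \cite{Kr}. Let $L$ now be graded by $\Z$. Set
$H_s(L)=\langle L_1,\ldots,L_s\rangle$ and $a_s=2^{n-s}-1$. We prove by
descending induction on $s$ that $L^{[a_s]}_+\subseteq H_s(L)$ for every $L$.
For $s=n$, this is Lemma~\ref{lem:local}. Assume it for some $s\ge1$, and put
$a=a_s$.

Consider a homogeneous bracket $[y,z]$ of degree $s$, with $y,z\in L^{[a]}$
and $\deg z>0$. If $\deg y>0$, it lies in $H_{s-1}(L)$. If $\deg y<0$, it is a
linear combination of commutators $[y,z_1,\ldots,z_t]$ with
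$1\le\deg z_i\le s$. In a nonzero one, the first initial segment of
nonnegative degree has its degree in $[1,s-1]$. So do the remaining entries,
since the total degree is $s$. Hence $[y,z]\in H_{s-1}(L)$ in all cases.

Therefore $M=L^{[a+1]}$ satisfies $H_s(M)\subseteq H_{s-1}(L)$. Since
$M^{[a]}=L^{[2a+1]}$ and $2a+1=a_{s-1}$, the induction hypothesis applied to
$M$ completes the step. For $s=0$ we find $L^{[2^n-1]}_+=0$, and the negative
part vanishes by symmetry.
\end{proof}

\subsection{An exponential lower bound}

\begin{theorem}\label{th:local}
For $n\ge3$,
$$
2^{\lfloor(n+1)/4\rfloor}-1\le\delta(n)\le2^n-1\,.
$$
The lower bound already holds for Lie algebras over any given field $\K$.
\end{theorem}

We need some terminology. A {\it pair} $(L,V)$ consists of a Lie algebra $L$
over $\K$ with a regular $\Z$-grading, and of a graded $L$-module $V$ with no
component of negative degree. A homogeneous element of $L$ is {\it $0$-deep}
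if its degree lies in $[-n,n]$. It is {\it $(e+1)$-deep} if, in addition, it
is the bracket of two $e$-deep elements. By induction on $e$, an $e$-deep
element belongs to $L^{[e]}$, and is $i$-deep for all $i\le e$.

\begin{definition}
Let $(L,V)$ be a pair. All the vectors below are nonzero homogeneous elements
of $V$.
\begin{enumerate}
\item A {\it run} of depth $e$, length $\ell$ and height at most $h$ is a
sequence $v_0,\ldots,v_\ell$ of vectors of degrees $\le h$, such that
$\deg v_0=0$, $\deg v_\ell\le2$, and $v_i=x_iv_{i-1}$ for some $e$-deep
elements $x_i$.
\item A {\it gate} of depth $e$ is a sequence $w_{-e},\ldots,w_e$ of vectors
of degrees $\le n-3$, such that $\deg w_0\le1$, and $w_i=y_iw_{i-1}$ for some
$(e-1)$-deep elements $y_i$.
\end{enumerate}
\end{definition}

In the pair $(0,\K)$, the single vector $1$ is a gate of depth $0$. It is also
a run of length $0$, of height $0$ and of any depth.

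\begin{lemma}\label{lem:double}
Assume that some pair has a gate of depth $e$, and that some pair has a run of
depth $e$, length $\ell$ and height at most $h$. Then some pair has a run of
depth $e$, length $2\ell+4$ and height at most $h+4$, whose middle vector has
degree $1$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:local}]
Only the lower bound is left. Let $t=\lfloor(n-3)/4\rfloor$ and
$E=2^{t+1}-2$. Suppose that we have a gate of depth $e<E$. Starting from the
run of length $0$, apply Lemma~\ref{lem:double} $t$ times. We obtain a run of
depth $e$, of length $2E$ and of height at most $4t\le n-3$, with a middle
vector of degree $1$. This vector, together with the $e+1$ vectors on each
side of it, is a gate of depth $e+1$.

So there exists a gate of depth $E$. A last application of the lemma gives a
run of depth $E$ and of positive length, hence a nonzero $E$-deep element.
Thus $\delta(n)\ge E+1$.
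\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:double}]
We use the Fock representation of a Heisenberg algebra, with a shifted
grading. Let $(v_i)$ be the run, in the pair $(L,V)$, and let $(w_i)$ be the
gate, in the pair $(M,W)$. The algebra $L\oplus M$ acts on $U=V\otimes W$.

Let $H$ be the Heisenberg algebra consisting of a central line $\K c$, a copy
$\{a(u)\}$ of $U$, and a copy $\{b(\eta)\}$ of $\bigoplus_jU_j^*$, whose only
nonzero brackets are $[b(\eta),a(u)]=\eta(u)\,c$. For $u\in U_j$ and
$\eta\in U_j^*$, we set
$$
\deg a(u)=j+2\,,\qquad\deg b(\eta)=-j-1\,,\qquad\deg c=1\,.
$$
Since $j\ge0$, this grading is regular. The algebra $L\oplus M$ acts on $H$ by
the derivations
$$
[x,a(u)]=a(xu)\,,\qquad[b(\eta),x]=b(\eta\circ x)\,,\qquad[x,c]=0\,.
$$
Let $L'$ be the semidirect product, and let $V'$ be the symmetric algebra on
$a(U)\oplus\K c$. The elements $a(u)$ and $c$ act on $V'$ by multiplication.
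The elements $x$ and $b(\eta)$ act by the derivations extending their adjoint
action on $a(U)\oplus\K c$. Then $(L',V')$ is a pair.

Choose homogeneous linear forms $\xi$ on $V$ and $\omega_e$ on $W$ such that
$\xi(v_\ell)=\omega_e(w_e)=1$. For $i=e,\ldots,1$, let
$\omega_{i-1}=\omega_i\circ y_i$, so that $\omega_0(w_0)=1$. We have
$$
a(v_0\otimes w_i)=[y_i,a(v_0\otimes w_{i-1})]\,,\qquad
b(\xi\otimes\omega_{i-1})=[b(\xi\otimes\omega_i),y_i]\,.
$$
The elements $a(v_0\otimes w_i)$ have their degrees in $[2,n-1]$, and the
elements $b(\xi\otimes\omega_i)$ have their degrees in $[-n,-1]$. As the $y_i$
are $(e-1)$-deep, an induction shows that $a(v_0\otimes w_{i-e})$ and
$b(\xi\otimes\omega_{e-i})$ are $i$-deep for $0\le i\le e$. In particular,
$$
\alpha=a(v_0\otimes w_0)\qquad\text{and}\qquad\beta=b(\xi\otimes\omega_0)
$$
are $e$-deep.

Now apply to $1\in V'$ the operators $\alpha,x_1,\ldots,x_\ell,\beta$ in this
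order, and then the same operators once more. With $u_i=a(v_i\otimes w_0)$,
the successive vectors are
$$
1,\ u_0,\ \ldots,\ u_\ell,\ c,\ cu_0,\ \ldots,\ cu_\ell,\ c^2\,.
$$
Since $\deg u_i\le h+3$, this is the required run.
\end{proof}

\begin{note}
These algebras are not loop rings, so that Theorem~\ref{th:local} gives no
lower bound on $k(n)$. It shows that no subexponential bound on $k(n)$ can be
obtained through the first inequality of Proposition~\ref{prop:upper}.
\end{note}

\subsection{Arithmetically-free sets without good orderings}

Let $X$ be a finite subset of an abelian group. Following \cite{Mo1}, we say
that $X$ is {\it arithmetically-free} if it contains no progression
$x,x+y,x+2y,\ldots$ with $y\in X$. A total order on $X$ is a {\it good
ordering} if there are no $x,y\in X$ such that $x+y\in X$ and $x<x+y<y$.

\begin{theorem}\label{th:order}
For every prime $p>2^{16}$, the group $\F_p^2$ has an arithmetically-free
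subset which admits no good ordering.
\end{theorem}

The set will be the complement of a few parabolas.

\begin{lemma}\label{lem:block}
Let $p$ be an odd prime, and let $m=\lfloor2\log_2p\rfloor+1$. There is a
subset $B$ of $\F_p^2$, containing $0$ and meeting every affine line, such
that $|B\cap(B+d)|\le2m^2$ for all $d\ne0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:order}]
Let $X=\F_p^2\setminus B$. It contains neither $0$ nor a line, so it is
arithmetically-free. Suppose that it has a good ordering. Let $s,t$ be its two
smallest elements, and let $B'=B\cup\{s,t\}$. If $u\in\{s,t\}$, and if neither
$x$ nor $x+u$ is in $B'$, then $u<x+u$. Since $u<u+x<x$ is forbidden, we get
\begin{equation}\label{eq:up}
x<x+u\,.
\end{equation}
We shall use (\ref{eq:up}) to exhibit a nonempty subset of $X$ with no largest
element. For each $d\ne0$, at most $\mu=2m^2+4$ ordered pairs of points of
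$B'$ have difference $d$. The assumption on $p$ ensures that
$\lfloor p/4\rfloor>3\mu$.

Suppose first that $s$ and $t$ are proportional. Among the $p$ lines parallel
to them, there is one, say $D$, on which no two points of $B'$ differ by
$s-t$. The set $D\setminus B'$ is not empty. For each of its points $x$, it
contains $x+s$ or $x+t$. By (\ref{eq:up}), it has no largest element.

Suppose now that $s$ and $t$ are independent, and let $\lambda$ be the linear
form such that $\lambda(s)=1$ and $\lambda(t)=-1$. There are
$\lfloor p/4\rfloor$ disjoint bands of the form
$\lambda^{-1}(\{j,j+1,j+2,j+3\})$. In one of them, no two points of $B'$
differ by $s$, by $t$ or by $s-t$. For this band, let
$$
Y=\lambda^{-1}(\{j+1,j+2\})\setminus B'\,.
$$
This set is not empty, since the two lines contain points differing by $s$.
Let $x\in Y$, with $\lambda(x)=j+1$. If $x+s\notin B'$, then $x+s$ is a larger
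element of $Y$. Otherwise, consider $x+t$ and $x+t+s$. They lie in the band,
and differ from $x+s$ by $\pm(s-t)$ and by $t$. So they are not in $B'$, and
$$
x<x+t<x+t+s\in Y\,.
$$
The case $\lambda(x)=j+2$ is obtained by exchanging $s$ and $t$. Hence $Y$ has
no largest element.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:block}]
For $c\in\F_p^\times$, let $P_c$ be the parabola $y=cx^2$. It contains $0$,
and meets every vertical line. The lines which remain to be considered have an
equation $y=ax+b$ with $b\ne0$, and there are fewer than $p^2$ of them. Such a
line meets $P_c$ if and only if $a^2+4bc$ is a square, possibly zero. As $c$
varies, this expression takes once each value other than $a^2$, so the
condition holds for exactly half of the values of $c$.

By averaging, given any family of these lines, some $P_c$ meets at least half
of them. Since $2^m>p^2$, a union $B$ of at most $m$ parabolas meets all the
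lines. Finally, for $d=(d_1,d_2)\ne0$ and $c,c'\ne0$, the polynomial
$c'(x+d_1)^2-cx^2-d_2$ is nonzero, of degree at most $2$. Hence
$|P_{c'}\cap(P_c+d)|\le2$, and $|B\cap(B+d)|\le2m^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DR} V. Dlab and C. M. Ringel, {\it Quasi-hereditary algebras},
Illinois J. Math. {\bf 33} (1989), 280--291.

\bibitem{Hi} G. Higman, {\it Groups and rings having automorphisms without
non-trivial fixed elements}, J. London Math. Soc. {\bf 32} (1957), 321--334.

\bibitem{Kh} E. I. Khukhro, {\it Nilpotent groups and their automorphisms},
de Gruyter, Berlin, 1993.

\bibitem{Kr} V. A. Kreknin, {\it Solvability of Lie algebras with a regular
automorphism of finite period}, Soviet Math. Dokl. {\bf 4} (1963), 683--685.

\bibitem{KK} V. A. Kreknin and A. I. Kostrikin, {\it Lie algebras with regular
automorphisms}, Soviet Math. Dokl. {\bf 4} (1963), 355--358.

\bibitem{Mo0} W. A. Moens, {\it A note on the structure of graded Lie
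algebras}, arXiv:1512.01697.

\bibitem{Mo1} W. A. Moens, {\it Arithmetically-free group-gradings of Lie
algebras}, arXiv:1604.03459.

\bibitem{Mo2} W. A. Moens, {\it Arithmetically-free group-gradings of Lie
algebras: II}, arXiv:1605.05090.

\bibitem{Sh} A. Shalev, {\it Automorphisms of finite groups of bounded rank},
Israel J. Math. {\bf 82} (1993), 395--404.

\bibitem{We} B. Yu. Weisfeiler, {\it Infinite-dimensional filtered Lie
algebras and their connection with graded Lie algebras}, Funct. Anal. Appl.
{\bf 2} (1968), 88--89.

\end{thebibliography}

\end{document}
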